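\documentclass{tac}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\BO}{\mathbf{BO}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\GCat}{\mathbf{GrayCat}}
\newcommand{\WCat}{\mathbf{W3Cat}}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\ev}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Tricategories which are strict apart from their units]{Can every tricategory be made strict apart from its units?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}
\maketitle

\begin{abstract}
Simpson conjectured that a weak $n$-category can always be replaced by one with strict associativity and strict interchange, provided that identities are allowed to be weak. For $n=3$, Joyal and Kock proved this in the case of braided monoidal categories. We prove it for all tricategories, with only the identity 1-cells left weak, and we show that the resulting structures have the same homotopy theory as Gray-categories. We do this by enriching the homs of a Gray-category over the cartesian closed category $\BO$ of identity-on-objects functors, so as to keep a separate record of the 3-cells which come from interchange. These are then collapsed by a change of base.
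\end{abstract}

\section{Introduction}

In \cite{GPS}, Gordon, Power, and Street defined tricategories, and proved that each one is triequivalent to a Gray-category. In a Gray-category composition is strictly associative and strictly unital, but the interchange law for 2-cells holds only up to isomorphism. Something has to stay weak, since the Eckmann-Hilton argument prevents a strict 3-category from carrying a non-trivial braiding. For the same reason, no strict 3-groupoid models the 3-type of the 2-sphere, as Simpson \cite{Simpson} showed in response to a claim of Kapranov and Voevodsky \cite{KV}.

That argument depends on strict identities as well as on strict interchange, and Simpson conjectured that it is enough to give up the former. Every weak $n$-category should be equivalent to one in which all compositions are strictly associative and satisfy strict interchange, and only the identities are weak. Moreover the two kinds of structure should have the same homotopy theory. Kock \cite{Kock-fair} gave a framework for the conjecture and treated dimension 2.

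The first dimension in which interchange is an obstacle is 3. Here Joyal and Kock \cite{JK-types} showed that every braided monoidal category arises from the endomorphisms of a weak unit in an otherwise strict monoidal 2-category. This deals with the tricategories having one object and one 1-cell, and with the simply connected 3-types. Later, Henry \cite{Henry} proved a ``regular'' form of the conjecture for $\infty$-groupoids, leaving the general form open, and Chanavat and Hadzihasanovic \cite{CH} proved a regular form for $(\infty,n)$-categories. These two results hold in every dimension, but they provide strict composites only for round pasting diagrams, and the horizontal composite of two 2-cells is not round. As far as we know, the conjecture with all of the usual compositions strict has remained open for tricategories, and even for monoidal bicategories.

We settle it in dimension 3. The structures we use are semicategories enriched in 2-categories with their cartesian product, in which each object admits a weak unit in the sense of Joyal and Kock. Thus they are strict 3-categories in every respect, identity 2-cells and 3-cells included, except that identity 1-cells are only weak. We prove that every tricategory is triequivalent to one of these, and that their homotopy theory is that of Gray-categories. We make no claim about higher dimensions.

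We phrase our construction in the language of Lack and Miranda \cite{LM}. In order to find a universal property for the 2-category of monads, they treated a 2-functor which is the identity on objects and 1-cells as a single object: a category enriched in the category $\BO$ of identity-on-objects functors. Such a category has two kinds of 2-cell, tight and loose. We apply this to the homs of a Gray-category, where the tight cells will be formal composites of interchangers and the loose cells will be arbitrary 3-cells. Lack and Miranda also note, without needing it, a product-preserving functor $\pi\colon\BO\to\Cat$ which turns tight cells into identities. Change of base along $\pi$ therefore makes interchange strict. It loses nothing when the tight cells form an equivalence relation, and we can arrange for this once identity 1-cells have been dropped.

Two further ingredients are not new. Obtaining the top-dimensional cells by factorization goes back to Power \cite{Power}; see \cite{BG} for its use with the Gray tensor product. The coherence of interchangers, Proposition~\ref{prop:coherence}, is closely related to the normalization results of Delpeuch and Vicary \cite{DV} and of Forest and Mimram \cite{FM}, and to Di Vittorio's pasting theorem \cite{DiV}. We include a short proof of the form we need.

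Section~\ref{sect:BO} recalls $\BO$ and describes $\pi$. Section~\ref{sect:semi} introduces Gray-semicategories, their weak units, and their $\BO$-enhancements. In Section~\ref{sect:interchange} we make interchange strict, and deduce the result for tricategories, Theorem~\ref{thm:tricat}. In Section~\ref{sect:units} we go in the other direction, from weak units back to strict ones, and arrive at the equivalence of homotopy theories, Theorem~\ref{thm:main}.

\section{Collapsing tight cells}\label{sect:BO}

All structures are small, and 2-categories and 2-functors are strict. Cells are composed in diagrammatic order, while functors are applied on the left as usual. A {\em biequivalence} is a 2-functor which is locally an equivalence and is surjective on objects up to equivalence.

We recall what we need from \cite[Sections~2 and~3]{LM}. An object $A$ of $\BO$ is an identity-on-objects functor $A_t\to A_\ell$, and a morphism is a commutative square. The morphisms of $A_t$ are called {\em tight} and those of $A_\ell$ {\em loose}. The category $\BO$ is cartesian closed, and a $\BO$-category $\bba$ is the same thing as a 2-functor $\ca_t\to\ca_\ell$ which is the identity on objects and 1-cells.

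The functor $\disc\colon\Cat\to\BO$ regards a category as having only identities for its tight morphisms. It has a left adjoint $\pi$, which preserves finite products. The unit of the adjunction gives a functor $q\colon A_\ell\to\pi A$, universal among those which send the image of each tight morphism to an identity.

In general $q$ destroys information: if $A$ is the identity functor on a group, then $\pi A$ is trivial. We shall only use it in the following case.

\begin{definition}
An object $A$ of $\BO$ is {\em thin} if $A_t$ is a groupoid with at most one morphism between any two objects. A $\BO$-category is thin if all of its hom-objects are.
\end{definition}

\begin{proposition}\label{prop:pi}
If $A$ is thin then $q\colon A_\ell\to\pi A$ is surjective on objects and fully faithful, and it identifies two objects just when there is a tight morphism between them.
\end{proposition}

\begin{proof}
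When there is a tight morphism $a\to b$, write $\tau_{a,b}$ for its image in $A_\ell$. Choose one object in each component of $A_t$, and write $\bar a$ for the chosen object in the component of $a$. Let $C$ be the full subcategory of $A_\ell$ on the chosen objects. Define $q\colon A_\ell\to C$ to send $u\colon a\to b$ to $\tau_{\bar a,a}\,u\,\tau_{b,\bar b}$.

This functor has the stated properties. By thinness it restricts to the identity on $C$ and sends each $\tau_{a,b}$ to an identity. Any functor out of $A_\ell$ which sends each $\tau_{a,b}$ to an identity factors uniquely through $q$, by means of its restriction to $C$. Thus $C\cong\pi A$.
\end{proof}

Since $\pi$ preserves finite products, change of base sends a $\BO$-category $\bba$ to a 2-category $\pi_*\bba$ with the same objects, and there is a natural 2-functor $q\colon\ca_\ell\to\pi_*\bba$. By the proposition, this is a biequivalence whenever $\bba$ is thin.

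\section{Gray-semicategories}\label{sect:semi}

\subsection{Definitions}

A {\em Gray-semicategory} is a category without identities, enriched in 2-categories with the Gray tensor product. Unpacking this as in \cite{Gurski}, a Gray-semicategory $A$ has objects $x,y,\dots$ and hom-2-categories $A(x,y)$. The objects, morphisms, and 2-cells of these are the 1-cells, 2-cells, and 3-cells of $A$. We use a semicolon for composition along 1-cells within a hom-2-category.

The 1-cells have an associative composition, written as juxtaposition. For each 1-cell $f$ this extends to {\em whiskering} 2-functors $f(-)$ and $(-)f$, which satisfy
\[ f(g\xi)=(fg)\xi,\qquad (f\xi)g=f(\xi g),\qquad (\xi f)g=\xi(fg) \]
for cells $\xi$ of every dimension. Finally, for $\alpha\colon f\to f'$ in $A(x,y)$ and $\beta\colon g\to g'$ in $A(y,z)$ there is an invertible 3-cell, the {\em interchanger}
\[ \Sigma_{\alpha,\beta}\colon f\beta\,;\alpha g'\longrightarrow \alpha g\,;f'\beta . \]
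These are subject to three axioms.
\begin{enumerate}[(G1)]
\item $\Sigma_{\alpha,\beta}$ is natural in $\alpha$ and $\beta$ with respect to 3-cells.
\item $\Sigma_{\alpha,\beta}$ is an identity if $\alpha$ or $\beta$ is. The 3-cell $\Sigma_{\alpha;\alpha',\beta}$ is $\Sigma_{\alpha,\beta};1$ followed by $1;\Sigma_{\alpha',\beta}$. The 3-cell $\Sigma_{\alpha,\beta;\beta'}$ is $1;\Sigma_{\alpha,\beta'}$ followed by $\Sigma_{\alpha,\beta};1$.
\item For 1-cells $h$, we have $\Sigma_{h\alpha,\beta}=h\Sigma_{\alpha,\beta}$, $\Sigma_{\alpha h,\beta}=\Sigma_{\alpha,h\beta}$, and $\Sigma_{\alpha,\beta h}=\Sigma_{\alpha,\beta}h$.
\end{enumerate}
A {\em semifunctor} is a map which preserves all of this structure strictly.

A {\em Gray-category} is a Gray-semicategory with identity 1-cells $1_x$, whose whiskerings are identity 2-functors. A {\em Gray-functor} is a semifunctor which preserves them.

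A Gray-semicategory is {\em strict} if all of its interchangers are identities. In that case the whiskerings combine into strictly associative 2-functors
\[ A(x,y)\times A(y,z)\to A(x,z), \]
and so we have a strict 3-category lacking only its identity 1-cells. We call this a {\em 3-semicategory}.

\subsection{Weak units}

Write $f\simeq f'$ when $f$ and $f'$ are equivalent in their hom-2-category. The following notion is that of \cite{JK-types,JK-units}, stated for many objects.

\begin{definition}
A {\em weak unit} at $x$ is a 1-cell $I\colon x\to x$ such that $II\simeq I$, and such that $I(-)\colon A(x,y)\to A(x,y)$ and $(-)I\colon A(y,x)\to A(y,x)$ are biequivalences for all $y$. A Gray-semicategory is {\em weakly unital} if there is a weak unit at every object.
\end{definition}

An equivalence $f\simeq f'$ induces, by means of the interchangers, pseudonatural equivalences between the whiskerings by $f$ and by $f'$. Thus any 1-cell equivalent to a weak unit is a weak unit.

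The objects of $A$ and the $\simeq$-classes of 1-cells form a semicategory $hA$. If $I$ is a weak unit then $IIf\simeq If$, and so $If\simeq f$, since biequivalences reflect equivalence of objects. Similarly $gI\simeq g$. Thus when $A$ is weakly unital, $hA$ is a category, and the weak units are exactly the representatives of its identities.

Let $F$ be a semifunctor between weakly unital Gray-semicategories. We say that $F$ is {\em unital} if it sends weak units to weak units; equivalently, if $hF$ is a functor. We say that $F$ is a {\em weak equivalence} if it is unital, it is a biequivalence on each hom, and $hF$ is essentially surjective. Gray-categories are weakly unital and Gray-functors are unital. A Gray-functor is a weak equivalence just when it is a triequivalence.

We write $\GCat$ for the category of Gray-categories and Gray-functors, and $\WCat$ for the category of weakly unital 3-semicategories and unital semifunctors. These are the two categories which we wish to compare.

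Nearly all of our comparison maps will be of a special kind. Call a semifunctor between arbitrary Gray-semicategories a {\em cover} if it is surjective on objects and is a biequivalence on each hom.

\begin{proposition}\label{prop:covers}
\begin{enumerate}[(i)]
\item If $F\colon A\to B$ is a cover, then $A$ is weakly unital if and only if $B$ is, and in that case $F$ is a weak equivalence.
\item Given a commutative square of semifunctors between weakly unital Gray-semicategories, in which the vertical maps are covers, the upper map is unital, or a weak equivalence, if and only if the lower map is.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $I\colon x\to x$ in $A$. The biequivalences on homs given by $F$ commute with whiskering, and every hom of $B$ is reached by one of them. So the whiskerings by $I$ are biequivalences if and only if those by $FI$ are. Also $II\simeq I$ if and only if $(FI)(FI)\simeq FI$. Thus $I$ is a weak unit if and only if $FI$ is. Since every 1-cell $Fx\to Fx$ is equivalent to one of the form $FI$, the result follows.

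(ii) Applying $h$ to the vertical maps gives equivalences of categories which are surjective on objects. This deals with unitality and with essential surjectivity. The condition on homs follows from the two-out-of-three property of biequivalences, together with surjectivity on objects.
\end{proof}

\subsection{Enhanced Gray-semicategories}

\begin{definition}
An {\em enhanced Gray-semicategory} $\bba$ is a semifunctor $A_t\to A_\ell$ which is the identity on objects, 1-cells, and 2-cells. Each hom $\bba(x,y)$ is then a $\BO$-category, and we say that $\bba$ is {\em thin} if each of these is thin.
\end{definition}

Any semifunctor $F\colon A\to B$ determines one. Take $A_t=A$, and let $A_\ell$ have the objects, 1-cells, and 2-cells of $A$, with 3-cells $\alpha\to\beta$ the 3-cells $F\alpha\to F\beta$ of $B$. The operations on 3-cells, and the interchangers, are those of $B$. Then $F$ factors through a semifunctor $A_\ell\to B$ which is fully faithful on 3-cells.

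\begin{proposition}\label{prop:collapse}
For an enhanced Gray-semicategory $\bba$, the 2-categories $\pi_*\bba(x,y)$ are the homs of a 3-semicategory $\pi_*\bba$. The 2-functors $q$ define a semifunctor $q\colon A_\ell\to\pi_*\bba$, natural in $\bba$, which is the identity on objects and 1-cells. If $\bba$ is thin then $q$ is a cover.
\end{proposition}

\begin{proof}
Whiskering by a 1-cell is a $\BO$-functor. It therefore induces a 2-functor on applying $\pi_*$, and the three equations between whiskerings are retained.

Each interchanger of $A_\ell$ is the image of an interchanger of $A_t$, so $q$ sends it to an identity. It follows that $f\beta;\alpha g'=\alpha g;f'\beta$ for all 2-cells of $\pi_*\bba$. By (G1), the corresponding equation holds for 3-cells in the image of $q$, and these generate all the 3-cells. So we may take the interchangers of $\pi_*\bba$ to be identities, and then $q$ is a semifunctor. The last statement follows from Proposition~\ref{prop:pi}.
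\end{proof}

To make interchange strict in a Gray-semicategory $G$, it is therefore enough to find a thin $\bba$ together with a cover $A_\ell\to G$.

\section{Strict interchange}\label{sect:interchange}

\subsection{Diagrams}

Fix a Gray-semicategory $G$. A {\em word} is a finite composable string of 1-cells of $G$, and a {\em path} is a non-empty word. We write $|u|$ for the length of a word, and $[u]$ for the composite in $G$ of a path. Whiskering by the empty word means doing nothing.

A {\em generator} $\theta\colon u\to v$ consists of parallel paths $u$ and $v$ and a 2-cell $[\theta]\colon[u]\to[v]$ of $G$. A {\em layer} is a formal expression $a\theta b\colon aub\to avb$, with $a$ and $b$ words. A {\em diagram} $D\colon u\to v$ is a finite composable list of layers; the empty list is allowed when $u=v$.

Diagrams are composed by concatenation, and are whiskered by paths one layer at a time. Each diagram $D\colon u\to v$ has a {\em value} $[D]\colon[u]\to[v]$, obtained by carrying out the whiskerings and compositions in $G$.

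Suppose that two consecutive layers of $D$ have the form on the left below, for generators $\theta\colon u\to u'$ and $\phi\colon v\to v'$ and words $a,b,c$. An {\em exchange} $D\to D'$ replaces them by the two layers on the right:
\begin{equation}\label{eq:exchange}
(aub)\,\phi\,c\ ;\ a\,\theta\,(bv'c)\qquad\longrightarrow\qquad a\,\theta\,(bvc)\ ;\ (au'b)\,\phi\,c .
\end{equation}
The two layers on the left determine $a,\theta,b,\phi,c$, so there is at most one exchange at each position in $D$.

The {\em value} of the exchange is the invertible 3-cell $[D]\to[D']$ given by $\Sigma_{[a\theta b],[\phi c]}$, composed with the identities on the values of the other layers. By (G3), it makes no difference how the word $b$ is shared between the two subscripts. A sequence of exchanges has a value by composition. So does a zigzag of exchanges, using inverses.

\begin{proposition}\label{prop:coherence}
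Any two zigzags of exchanges from $D$ to $D'$ have the same value.
\end{proposition}

\begin{proof}
To a diagram with layers $a_1\theta_1b_1,\dots,a_n\theta_nb_n$ assign $(|a_1|,\dots,|a_n|)\in\mathbb{N}^n$. An exchange at layers $i$ and $i+1$ leaves $n$ and the first $i-1$ entries unchanged, and replaces the $i$th entry $|aub|$ by $|a|$. Since $u$ is non-empty, this is a strict decrease in the lexicographic order. Thus there is no infinite sequence of exchanges, and we may argue by induction along them.

We claim that any two distinct exchanges $D\to D_1$ and $D\to D_2$ can be continued to sequences which have the same end and the same value. If they involve disjoint pairs of layers, then each can be performed after the other. The two values agree by the middle four interchange law in the hom-2-category of $G$.

Otherwise they involve three consecutive layers. Let the generators of these be, in order, $\psi\colon w\to w'$, $\phi\colon v\to v'$, and $\theta\colon u\to u'$. By \eqref{eq:exchange}, the source of $\phi$ lies in the left whisker of $\psi$, and the source of $\theta$ lies in the left whisker of $\phi$. So the path at which the three layers begin has the form $aubvcwd$, and the three generators may be applied to it in any order. Recording only this order, we have exchanges
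\[ \xymatrix@R=0.8pc{
 & \phi\psi\theta \ar[r] & \phi\theta\psi \ar[dr] \\
 \psi\phi\theta \ar[ur]\ar[dr] &&& \theta\phi\psi . \\
 & \psi\theta\phi \ar[r] & \theta\psi\phi \ar[ur] } \]
Write $\alpha\colon f\to f'$, $\beta\colon g\to g'$, and $\gamma\colon k\to k'$ for $[a\theta b]$, $[\phi c]$, and $[\psi d]$. By (G2) and (G3), the upper route has value $\Sigma_{f\beta;\alpha g',\gamma}$ followed by $\Sigma_{\alpha,\beta}k;1$. The lower route has value $1;\Sigma_{\alpha,\beta}k'$ followed by $\Sigma_{\alpha g;f'\beta,\gamma}$. These are equal by the naturality of $\Sigma_{-,\gamma}$ with respect to the 3-cell $\Sigma_{\alpha,\beta}$. This proves the claim.

We now show by induction that all maximal sequences of exchanges starting at $D$ have the same end $N(D)$ and the same value $\nu_D$. If two such sequences have the same first step, apply the inductive hypothesis to what remains of them. If their first steps $D\to D_1$ and $D\to D_2$ differ, continue these as in the claim to a common diagram, and from there to the end of a maximal sequence. The two sequences so obtained have the same end and value. By the inductive hypothesis at $D_1$ and at $D_2$, they also have the same ends and values as the two original sequences.

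It follows that for an exchange $D\to D'$ we have $N(D)=N(D')$, and that its value is $\nu_D$ followed by $\nu_{D'}^{-1}$. The same formula then holds for every zigzag from $D$ to $D'$.
\end{proof}

\begin{remark}
This is where identity 1-cells have to be given up. Suppose that $G$ were a Gray-category and that empty words were admitted as sources and targets. Two generators from the empty word to itself could then be exchanged twice in succession, returning to the original diagram. The value of this loop would be a double braiding, which need not be an identity.
\end{remark}

\subsection{The thin resolution}

Write $D\sim D'$ if there is a zigzag of exchanges from $D$ to $D'$. Let $R_tG$ have the same objects as $G$, with paths as 1-cells and diagrams as 2-cells. Give it exactly one 3-cell $D\to D'$ if $D\sim D'$, and none otherwise.

\begin{proposition}\label{prop:Rt}
$R_tG$ is a Gray-semicategory, and taking values defines a semifunctor $R_tG\to G$.
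\end{proposition}

\begin{proof}
Composing an exchange with a diagram on either side, or whiskering it by a path, gives another exchange. Thus the homs of $R_tG$ are 2-categories and the whiskerings are 2-functors.

Given $D\colon u\to u'$ and $E\colon v\to v'$, we may move each layer of $D$ in turn past all the layers of $E$. This gives a sequence of exchanges from $uE;Dv'$ to $Dv;u'E$, and so an interchanger. Axioms (G1)--(G3) hold because parallel 3-cells are equal.

Send the 3-cell $D\to D'$ to the value of any zigzag from $D$ to $D'$. This is well defined by Proposition~\ref{prop:coherence}. It clearly preserves both kinds of composition in the homs, and it preserves whiskering by (G3). By (G2) and (G3), the value of the sequence just described is $\Sigma_{[D],[E]}$, and so interchangers are preserved too.
\end{proof}

Factorize this semifunctor as in Section~\ref{sect:semi}, to obtain
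\[ \xymatrix{ R_tG \ar[r] & RG \ar[r]^-{p} & G } \]
where the first map is an enhanced Gray-semicategory $\mathbb{R}G$, thin by construction. We define $SG=\pi_*\mathbb{R}G$.

\begin{theorem}\label{thm:S}
For each Gray-semicategory $G$ there are covers
\[ \xymatrix{ G & RG \ar[l]_-{p} \ar[r]^-{q} & SG } \]
which are the identity on objects and are natural in $G$, with $SG$ a 3-semicategory. If $G$ is weakly unital then so is $SG$. If $G$ is strict then $p$ factors through $q$, by a natural cover $\epsilon\colon SG\to G$.
\end{theorem}

\begin{proof}
A semifunctor acts on paths, generators, diagrams, and exchanges, and respects their values. So the whole construction is functorial, and $p$ and $q$ are natural.

Each 1-cell of $G$ is the value of a path of length one. Each 2-cell $[u]\to[v]$ is the value of a diagram $u\to v$ with one layer. Also $p$ is fully faithful on 3-cells. Thus $p$ is a cover. By Proposition~\ref{prop:collapse}, $SG$ is a 3-semicategory and $q$ is a cover. The statement about weak units follows from Proposition~\ref{prop:covers}.

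If $G$ is strict then the value of each exchange is an identity, so $p$ factors through $q$ by the universal property of $\pi$. The resulting $\epsilon$ is a cover because $p$ and $q$ are.
\end{proof}

\subsection{Tricategories}

We can now give the conjecture its usual form. We use the definition of tricategory in \cite{Gurski}, and the theorem that every tricategory is triequivalent to a Gray-category \cite[Theorem~8.1]{GPS}.

\begin{theorem}\label{thm:tricat}
Every tricategory is triequivalent to one whose homs are 2-categories, whose composition is given by strict 2-functors, and whose associator and pentagonator are identities.
\end{theorem}

\begin{proof}
It suffices to treat a Gray-category $G$. Recall how $G$ is regarded as a tricategory. Its composition pseudofunctor sends $(\alpha,\beta)$ to $\alpha g;f'\beta$, with constraints given by the interchangers, and all of the remaining coherence data are identities. The same formula gives a strictly associative composition on any Gray-semicategory, and semifunctors preserve it strictly. For a 3-semicategory it is a strict 2-functor. We shall extend these compositions on $RG$ and $SG$ to tricategory structures, with identities for the associators and pentagonators.

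In $RG$, let the unit at $x$ be the path $I=(1_x)$ of length one. For a path $u$, let the components of the unitors and of their adjoint inverses be the generators
\[ Iu\to u,\qquad u\to Iu,\qquad uI\to u,\qquad u\to uI \]
given by the identity 2-cell on $[u]$. All the data still required are 3-cells: the pseudonaturality constraints of these four transformations, the units and counits of the two adjoint equivalences, and the three unit modifications. In each case $p$ sends the required source and target to those of the corresponding 3-cell of $G$, and we take the unique lifting of that 3-cell. Every axiom is an equation between parallel 3-cells whose image under $p$ holds in $G$, and so it holds in $RG$.

Now transport these data along $q$, which is the identity on objects and 1-cells. Only the pseudonaturality constraints are indexed by 2-cells. To define one of them at a 2-cell of $SG$, choose a diagram which represents it. Two choices are related by a tight 3-cell, and the constraints are natural with respect to this 3-cell. As $q$ sends it and its whiskerings to identities, the choice does not matter. Since $q$ is surjective on 2-cells and fully faithful on 3-cells, every instance of an axiom in $SG$ is the image of one in $RG$.

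The maps $p$ and $q$ now preserve all of the tricategory structure strictly. Being covers, they are triequivalences.
\end{proof}

\begin{remark}
Since $p$ and $q$ are the identity on objects, the theorem specializes to monoidal bicategories. Each is equivalent to a 2-category with a strictly associative tensor product 2-functor and a weak unit.

Likewise, every homotopy 3-type is modelled by a Gray-groupoid $G$ \cite{Berger,Lack-Gray}. It is therefore modelled by the weakly unital 3-semicategory $SG$, in which all cells are weakly invertible. This removes the hypothesis of simple connectivity from \cite{JK-types}.
\end{remark}

\section{Strict units}\label{sect:units}

To compare homotopy theories we need a functor in the opposite direction. Results saying that weak units can be made coherent are known in other settings; see \cite{JK-units} and \cite{Harpaz}. Here we give a direct construction, which pads each 1-cell with units and lets the padding of adjacent 1-cells overlap.

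\subsection{The Gray-category $LA$}

Let $A$ be a weakly unital Gray-semicategory. An object of $LA$ is a pair $X=(x,I)$, where $I$ is a weak unit at $x$. We write $I$ for the weak unit of whichever object is indicated by the context, and we put $J=II$.

The 1-cells $X\to Y$ are the 1-cells $f\colon x\to y$ of $A$, together with a new identity 1-cell $e_X$ when $X=Y$. Composition of the non-identity 1-cells is given by $f*g=fJg$.

Put $f^-=Jf$ and $f^+=fJ$, and let $e_X^-$ and $e_X^+$ be empty words. Then $(u*v)^-=u^-v^-$ and $(u*v)^+=u^+v^+$ for all 1-cells $u$ and $v$. Each $u$ determines a 1-cell
\[ \ev{u}=u^-J=Ju^+ \]
of $A$, and we have $\ev{u*v}=u^-\ev{v}=\ev{u}v^+$.

Define the hom-2-categories of $LA$ by
\[ LA(X,Y)(u,u')=A(x,y)(\ev{u},\ev{u'}), \]
and the whiskerings by $w*\xi=w^-\xi$ and $\xi*w=\xi w^+$. These satisfy the three associativity equations, and whiskering by $e_X$ is the identity.

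It remains to define the interchangers. Let $u,u'\colon X\to Y$ and $v,v'\colon Y\to Z$, and let $I$ be the weak unit of $Y$. Whiskering by $I$ gives equivalences of categories
\begin{equation}\label{eq:equivs}
\begin{aligned}
(-)I&\colon A(x,y)(u^-I,u'^-I)\to LA(X,Y)(u,u'),\\
I(-)&\colon A(y,z)(Iv^+,Iv'^+)\to LA(Y,Z)(v,v').
\end{aligned}
\end{equation}
We require an isomorphism
\[ \tS_{\theta,\phi}\colon (u*\phi);(\theta*v')\longrightarrow(\theta*v);(u'*\phi), \]
natural in $\theta\colon u\to u'$ and $\phi\colon v\to v'$. When $\theta=\alpha I$ and $\phi=I\beta$, the source and target here are exactly those of $\Sigma_{\alpha,\beta}$. Restriction along an equivalence is fully faithful, so there is a unique natural isomorphism $\tS$ such that
\begin{equation}\label{eq:tS}
\tS_{\alpha I,I\beta}=\Sigma_{\alpha,\beta}.
\end{equation}

\begin{proposition}\label{prop:L}
$LA$ is a Gray-category. A unital semifunctor $F\colon A\to B$ induces, functorially, a Gray-functor $LF\colon LA\to LB$.
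\end{proposition}

\begin{proof}
Axiom (G1) holds by construction. Each part of (G2) and (G3) is an equation between natural transformations. It may therefore be checked when the 2-cells involved are in the images of the equivalences \eqref{eq:equivs}.

Those equivalences preserve identity 2-cells and composition of 2-cells, so (G2) follows from (G2) in $A$. We have $w*(\alpha I)=(w^-\alpha)I$ and $(I\beta)*w=I(\beta w^+)$, so the first and third parts of (G3) follow from the same parts in $A$.

The middle part of (G3) is trivial for an identity 1-cell. For a non-identity $f$, put $m=IfI$. Then $(\alpha I)*f=(\alpha m)I$ and $f*(I\beta)=I(m\beta)$, and so
\[ \tS_{(\alpha I)*f,\,I\beta}=\Sigma_{\alpha m,\beta}=\Sigma_{\alpha,m\beta}=\tS_{\alpha I,\,f*(I\beta)}. \]

Finally, $LF$ sends $(x,I)$ to $(Fx,FI)$, preserves the new identities, and acts as $F$ on all other cells. It preserves $\tS$ because this is determined by naturality and \eqref{eq:tS}.
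\end{proof}

\subsection{Comparison with $A$}

Let $PA$ have the same objects as $LA$, and only its non-identity 1-cells, composed using $*$. Its hom-2-categories are given by
\[ PA(X,Y)(f,f')=A(x,y)(f^+,f'^+). \]
Whiskering by $w$, on either side, is whiskering by $w^+$ in $A$, and the interchangers are those of $A$. Since $(f*g)^+=f^+g^+$, this is a Gray-semicategory. There is a semifunctor $s\colon PA\to A$ which sends $(x,I)$ to $x$, sends $f$ to $f^+$, and leaves the higher cells unchanged.

\begin{proposition}\label{prop:P}
The map $s$ is a cover, and there is a cover $j\colon PA\to LA$. Both are natural with respect to unital semifunctors.
\end{proposition}

\begin{proof}
Every object has a weak unit, and $f^+\simeq f$ for every 1-cell $f$. So $s$ is a cover.

Let $j$ be the identity on objects, the inclusion on 1-cells, and $\xi\mapsto J\xi$ on higher cells. This makes sense because $\ev{f}=Jf^+$. It preserves whiskering on the right, and it does so on the left because $Jw^+=w^-J$.

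For the interchangers, we first show that
\[ \tS_{\theta,J\phi}=\Sigma_{\theta,\phi} \]
for every 2-cell $\theta$ of $LA$ and $\phi$ of $PA$. Both sides are natural in $\theta$, so we may suppose that $\theta=\alpha I$. The left side is then $\Sigma_{\alpha,I\phi}$ by \eqref{eq:tS}, and this equals $\Sigma_{\alpha I,\phi}$ by (G3). Hence, for 2-cells $\theta$ and $\phi$ of $PA$,
\[ \tS_{J\theta,J\phi}=\Sigma_{J\theta,\phi}=J\Sigma_{\theta,\phi}, \]
and $j$ is a semifunctor.

Since $J(-)$ is a biequivalence, $j$ is an equivalence on each category of 2-cells and 3-cells. The only 1-cells not in its image are the $e_X$. We have $e_X\simeq I$ in $LA$, since $\ev{e_X}=I^2$ and $\ev{I}=I^5$ are equivalent in $A$. Thus $j$ is a cover. Naturality is immediate from the definitions.
\end{proof}

\begin{proposition}\label{prop:L0}
For a Gray-category $G$ there are triequivalences $LG\leftarrow L_0G\to G$ in $\GCat$, natural in $G$.
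\end{proposition}

\begin{proof}
Let $L_0G$ be the full sub-Gray-category of $LG$ on the objects $(x,1_x)$. For these objects \eqref{eq:tS} says that $\tS=\Sigma$. So $u\mapsto\ev{u}$ defines a Gray-functor $L_0G\to G$, and this is a cover.

The inclusion $L_0G\to LG$ is an isomorphism on homs. The functors $hj$ and $hs$ are equivalences, and the objects $(x,I)$ and $(x,1_x)$ have the same image under $hs$. These objects are therefore isomorphic in $hPG$, and so in $hLG$. Thus the inclusion is a triequivalence.
\end{proof}

\subsection{The equivalence}

By Theorem~\ref{thm:S}, Proposition~\ref{prop:P}, and Proposition~\ref{prop:covers}, each of $R$, $S$, $P$, and $L$ preserves weakly unital objects, unital semifunctors, and weak equivalences. In particular we have functors $S\colon\GCat\to\WCat$ and $L\colon\WCat\to\GCat$.

\begin{theorem}\label{thm:main}
The functors $S\colon\GCat\to\WCat$ and $L\colon\WCat\to\GCat$ preserve weak equivalences, and each of their two composites is connected to the identity by a zigzag of natural weak equivalences. They therefore induce an equivalence between the homotopy theory of Gray-categories and that of weakly unital 3-semicategories.
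\end{theorem}

\begin{proof}
For a Gray-category $G$ we have natural weak equivalences
\[ \xymatrix{ LSG & LRG \ar[l]_-{Lq} \ar[r]^-{Lp} & LG & L_0G \ar[l] \ar[r] & G } \]
in $\GCat$, by Theorem~\ref{thm:S} and Proposition~\ref{prop:L0}. For a weakly unital 3-semicategory $A$ we have natural weak equivalences
\[ \xymatrix{ SLA & SPA \ar[l]_-{Sj} \ar[r]^-{Ss} & SA \ar[r]^-{\epsilon} & A } \]
in $\WCat$, by Proposition~\ref{prop:P} and Theorem~\ref{thm:S}.

It follows that $S$ and $L$ induce inverse equivalences between the categories obtained by inverting the weak equivalences. Such a pair of functors also induces an equivalence of simplicial localizations \cite[Section~3]{DK}.
\end{proof}

This is Simpson's conjecture in dimension 3, with weak units understood as in Section~\ref{sect:semi}. We end by asking whether the units in $SG$ could have been made any stricter. Could we, for instance, have one of the two unit laws hold strictly, or at least have $II=I$?

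The construction $L$ shows that in general we could not; compare \cite{Kock-comm}. Suppose that $A$ is a weakly unital 3-semicategory, and that $I$ is a weak unit at $x$ with $II=I$. Put $X=(x,I)$. The braided monoidal category $LA(X,X)(e_X,e_X)$ has underlying category $A(x,x)(I,I)$, and its braiding is given by $\tS$. Each of its objects is isomorphic to one of the form $\theta=I\alpha I$, and for such a $\theta$ equation \eqref{eq:tS} gives
\[ \tS_{\theta,\theta}=\Sigma_{I\alpha,\alpha I}=1. \]
By naturality, the braiding of every object with itself is an identity. So for a tricategory which comes from a braided monoidal category with a non-trivial self-braiding, even the equation $II=I$ cannot be achieved.

\end{document}
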